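# Projectives, quiver and Loewy length of 0-Hecke–Clifford algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bergeron–Hivert–Thibon and Li identified the Grothendieck groups of the 0-Hecke–Clifford algebras with the two peak Hopf algebras. We lift this description to the module category, in every characteristic other than 2. We construct the indecomposable projectives and determine the Ext-quiver, the blocks and the representation type. We prove that the Loewy length is exactly $1+\sum_{r=1}^n\lfloor(\sqrt r-1)^2\rfloor$. We also determine the integral Grothendieck ring as a module over the image of the Cartan map.

## 1. Introduction

Olshanski's Hecke–Clifford superalgebra $A_n(q)$ has even generators $T_1,\dots,T_{n-1}$ and odd generators $c_1,\dots,c_n$. The $T_i$ satisfy the braid relations and $(T_i-q)(T_i+1)=0$. The $c_j$ anticommute, square to $-1$, and generate the Clifford algebra $Cl_n$. The cross relations are
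$$T_ic_j=c_{s_i(j)}T_i+\delta_{j,i+1}(1-q)(c_i-c_{i+1}).$$
The elements $c_XT_w$ ($X\subseteq[n]$, $w\in\mathfrak S_n$) form a basis, as do the $T_wc_X$ [O, JN].

Fix an algebraically closed field $\Bbbk$ of characteristic $\ne2$. Put $A_n=A_n(0)$, and let $H_n\subset A_n$ be the 0-Hecke algebra generated by the $T_i$. Supermodules are finite-dimensional and $\Pi$ is the parity shift. Hom and Ext refer to the abelian category with even morphisms.

A *peak set* is a subset $P\subseteq[2,n-1]$ with no two consecutive elements. Write $m_P=|P|+1$. For $D\subseteq[n-1]$ put
$$\mathrm{Pk}(D)=\{i\in D:i\ge2,\ i-1\notin D\},\qquad D^c=[n-1]\setminus D.$$
The peak set of a permutation or tableau is Pk of its descent set.

### Previous results

* Bergeron, Hivert and Thibon [BHT] classified the simple supermodules over $\mathbb C$. Up to parity there is one, $L_P$, for each peak set. Its quasisymmetric characteristic is $2^{-\lfloor m_P/2\rfloor}K_P$, where $K_P$ is Stembridge's peak function.
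* Li [L1] identified the Grothendieck group of projectives with the peak algebra, in characteristic 0. He computed the classes and restrictions of the projectives induced from $H_n$, and showed that the image of the Cartan map spans the algebra of Schur $Q$-functions. He also proved that the algebra of peak functions is free over that algebra. He remarks that the indecomposable projectives are not easy to construct directly.
* Li [L2] later proved an integral structure theorem, which shows that $\bigoplus\mathbb ZK_P$ is free over $\bigoplus\mathbb ZQ_\lambda$. This lattice is smaller than the Grothendieck ring.
* Searles [Se] constructed supermodules realizing several families of peak functions.

For $H_n$, the projectives are due to Norton [N], the quiver to [DHT, F], and the representation type to [DY]. To my knowledge, neither their analogues for $A_n$ nor the Loewy length of $A_n$ were known.

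### New results

Write $P\sim P'$ if the symmetric difference $P\triangle P'$ consists of two, three or four consecutive integers. The parity of $L_P$ is fixed in Section 3.

**Main Theorem.**

**(A) Projectives.** The idempotent $e_P$ in (3.3) generates the projective cover $U_P=A_ne_P$ of $L_P$. This module has the basis (4.1), which has $2^{\lceil m_P/2\rceil}$ vectors for each permutation with peak set $P$.

**(B) Quiver.** We have $\dim\mathrm{Ext}^1(L_P,\Pi L_{P'})=1$ if $P\sim P'$. We have $\dim\mathrm{Ext}^1(L_P,L_{P'})=1$ if $P\sim P'$ and $|P|\cdot|P'|$ is even. In all other cases these groups vanish.

**(C) Loewy length.** The Loewy length of $A_n$ is $1+f_n$, where
$$f_n=\sum_{r=1}^n\big\lfloor(\sqrt r-1)^2\big\rfloor .$$
For $n=1,\dots,10$ it equals $1,1,1,2,3,5,7,10,14,18$.

**(D) Blocks and type.** For $n\ge3$ the superalgebra $A_n$ has exactly two graded blocks. Its supermodule category is semisimple for $n\le3$, of finite type for $n=4$, tame of infinite type for $n=5$, and wild for $n\ge6$.

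**(E) Integral structure.** In the Grothendieck ring $G=\bigoplus\mathbb Z\,2^{-\lfloor m_P/2\rfloor}K_P$, the image of the Cartan map is $\Gamma=\bigoplus\mathbb Z\,2^{-\lfloor\ell(\lambda)/2\rfloor}Q_\lambda$. Put $\Gamma'=\bigoplus\mathbb Z\,2^{-\lceil\ell(\lambda)/2\rceil}Q_\lambda$. Then, as a graded $\Gamma$-module,
$$G\cong\bigoplus_{n\ge0}\Gamma(-n)^{a_n}\oplus\Gamma'(-n)^{b_n},$$
where, with $\zeta^2=1$,
$$\sum_n(a_n+b_n\zeta)t^n=\Big(1+\frac{\zeta t}{1-t-\zeta t^2}\Big)\prod_{r\ge1}\frac1{1+\zeta t^r}=1+t^4+t^5+2t^6+(2+\zeta)t^7+\cdots.$$
In particular $G$ is not free over $\Gamma$, but it becomes free when 2 is inverted.

Parts (A) and (E) sharpen the theorems of [L1]. Parts (B) and (C) and the representation type concern structure that Grothendieck groups do not detect. In characteristic 0, the numerical formulas (4.3) and (4.4) below can also be deduced from [L1].

The main tool is a family of *peak idempotents* in the $q=0$ form of Wang's spin Hecke algebra [W, WW]. The upper bound in (C) compares $A_n(q)$ with a larger order. That argument is suggested by Lusztig's asymptotic ring and by Haiman's shifted dual equivalence, but uses neither theory.

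## 2. Peak functions

Let $M_D$ and $F_D$ be the monomial and fundamental quasisymmetric functions, and let $r_D$ be the ribbon Schur function. The letters $\lambda,\mu$ denote strict partitions. We use the following standard facts [St, Mac, BHT].

The functions $K_P=\sum_{D:\,P\subseteq D\cup(D+1)}2^{|D|+1}M_D$ are linearly independent. In degree 0 we set $K=1$ and $m=0$. The map $\vartheta:F_D\mapsto K_{\mathrm{Pk}(D)}$ is a Hopf algebra map sending $h_n$ to $Q_{(n)}$. Hence
$$\Delta K_P=\sum_{i=0}^nK_{P\cap[2,i-1]}\otimes K_{(P-i)\cap[2,n-i-1]},\tag{2.1}$$
with factors of degrees $i$ and $n-i$. Finally,
$$Q_\lambda=\sum_Pd_{\lambda P}K_P,$$
where $d_{\lambda P}$ counts the standard shifted tableaux of shape $\lambda$ with peak set $P$. Here $i$ is a descent if $i+1$ lies in a lower row.

**Lemma 2.1.**

(a) If $d_{\lambda P}\ne0$, then $\ell(\lambda)\le m_P$. If $P(\mu)$ is the set of proper partial sums of $\mu$, the matrix $(d_{\lambda,P(\mu)})$ is unitriangular.

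(b) A standard shifted tableau has no peak in $[2,a-1]$ if and only if $1,\dots,a$ lie in its first row. The tableaux of shape $(a,1)$ have peak sets $\{2\},\dots,\{a\}$.

(c) The number of tableaux of shape $\lambda$ with no peak in $[j+2,j+r-1]$ is independent of $j\in[0,n-r]$.

(d) $\sum_{\mathrm{Pk}(D)=P}r_{D^c}=\sum_\lambda2^{-\ell(\lambda)}d_{\lambda P}Q_\lambda$.

*Proof.* (a) If $d_{\lambda P}\neq0$, then $M_P$ occurs in $Q_\lambda$. Now $Q_\lambda$ is $2^{\ell(\lambda)}$ times the monomial symmetric function of $\lambda$, plus terms lower in dominance order. This gives the inequality, the triangularity, and $d_{\lambda,P(\lambda)}\le1$. The row-by-row filling has peak set $P(\lambda)$.

(b) Since 1 is never a descent, the first descent is a peak. Both statements follow.

(c) Take the component of degree $(j,r,n-j-r)$ of the iterated coproduct of $Q_\lambda$. Apply $K_P\mapsto1$ in the outer factors and $K_P\mapsto\delta_{P,\emptyset}$ in the middle one. By (2.1) the result is the number in question. The coproduct is cocommutative on symmetric functions, so we may exchange the first two factors. This gives the number for $j=0$.

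(d) Apply $\vartheta$ in the variables $x$ to $\sum F_D(x)r_D(y)=\prod(1-x_iy_j)^{-1}$. The right side becomes $\sum_\lambda2^{-\ell(\lambda)}Q_\lambda(x)Q_\lambda(y)$. Compare coefficients of $K_P(x)$. Then apply the involution $\omega$, which fixes $Q_\lambda$ and sends $r_D$ to $r_{D^c}$. ∎

## 3. Peak idempotents

In the next two lemmas the ground ring is $\Bbbk$ or $\mathbb Z[\frac12]$ with $q=0$, or $\mathbb C[[v]]$ with $q=v^2$. Write $\{x,y\}=xy+yx$ and put
$$h=1-q,\qquad\gamma_i=c_i-c_{i+1},\qquad R_i=\gamma_iT_i-hc_{i+1},$$
$$p_i=\frac{\frac12\{R_{i-1},R_i\}+q}{1+q+q^2}\qquad(2\le i\le n-1).$$
For generic $q$ the next lemma is due to Wang [W]; see also [WW, §6.1]. We give a proof that includes $q=0$.

**Lemma 3.1.** As superalgebras, $A_n(q)=Cl_n\otimes B_n(q)$, where $B_n(q)$ is presented by the odd generators $R_i$ and the relations
$$R_i^2=1+q^2,\qquad\{R_i,R_j\}=0\quad(|i-j|>1),\qquad p_i(R_{i-1}-R_i)=0.$$

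*Proof.* Put $N_i=\gamma_iT_i$. Since $\gamma_i^2=-2$, the change of generators is invertible. Multiply the cross relation on the left by $\gamma_i$ and use $\gamma_ic_{s_i(j)}=-c_j\gamma_i$. It becomes $\{N_i,c_j\}=-2h\delta_{j,i+1}$, that is, $\{R_i,c_j\}=0$.

Given this, $R_i^2-h^2=N_i^2=2T_i(T_i+h)$, and $\{R_i,R_j\}=\gamma_i\gamma_j(T_iT_j-T_jT_i)$ for $|i-j|>1$. This translates the quadratic and commutation relations.

For the braid relation we may take the indices to be $1,2$. Put $a=\gamma_1$, $b=\gamma_2$, $x=N_1$, $y=N_2$ and $2s=\{x,y\}=\{R_1,R_2\}$. Then $s$ commutes with $a,b,x,y$, and
$$x^2=y^2=2q,\quad\{a,b\}=2,\quad\{x,a\}=\{y,b\}=-\{x,b\}=2h,\quad\{y,a\}=0.$$
Hence
$$axbyax=-2h\,ba\,yx-aba\,xyx,\qquad byaxby=2h\,ba(xy+2q)-bab\,yxy.$$
We also have $aba=bab=2(a+b)$, $xyx-yxy=2(s+q)(x-y)$, $x-y=R_1-R_2+hb$ and $(a+b)b=-ba$. Therefore
$$-8(T_1T_2T_1-T_2T_1T_2)=-4(s+q)(a+b)(R_1-R_2).$$
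Since $a+b$ is invertible, the lemma follows. ∎

The element $p_i$ commutes with $Cl_n$ and with $R_j$ for $j\ne i-2,i+1$. From $p_iR_{i-1}=p_iR_i$ we get $p_i^2=p_i$ and
$$p_i\{R_i,R_{i+1}\}p_i=p_i\{R_{i-1},R_{i+1}\}p_i=0.$$
Together with the mirror computation, this gives
$$p_ip_{i\pm1}p_i=\frac q{1+q+q^2}\,p_i.\tag{3.1}$$

The last relation of Lemma 3.1 expands to
$$R_iR_{i+1}R_i-R_{i+1}R_iR_{i+1}=h^2(R_i-R_{i+1}).\tag{3.2}$$
Consider words of length $r$ in the $R_i$, modulo words of length at most $r-2$. By the Matsumoto–Tits theorem, non-reduced words vanish, and reduced words for the same permutation agree up to sign. Fix a reduced word $R_w$ for each $w$. The elements $c_XR_w$ span $A_n(q)$, so they form a basis. Let $\mathrm{tr}=\mathrm{tr}_n$ be the coefficient of $R_{w_0}$, where $w_0$ is the longest permutation.

The next lemma is a variant of Li's Frobenius structure [L1].

**Lemma 3.2.** The form $\mathrm{tr}(xy)$ is a perfect pairing on $B_n(q)$ and on $A_n(q)$. The automorphism $\nu$ defined by $\mathrm{tr}(xy)=\mathrm{tr}(\nu(y)x)$ satisfies
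$$\nu(c_j)=\pm c_j,\qquad\nu(R_i)=\pm R_{n-i},\qquad\nu(p_i)=p_{n+1-i}.$$

*Proof.* Suppose $\ell(u)+\ell(w)\le\binom n2$. Then $\mathrm{tr}(R_uR_w)$ is $\pm1$ if $uw=w_0$, and is 0 otherwise. So the Gram matrix on $B_n(q)$ is triangular with unit diagonal entries, after reordering. The pairing on $A_n(q)$ is then also perfect, and clearly $\nu(c_j)=\pm c_j$.

The functional tr vanishes on words of length $\binom n2+1$, by parity. So $\mathrm{tr}(R_wR_i)$ and $\mathrm{tr}(R_{n-i}R_w)$ both vanish unless $w=w_0s_i$, in which case both are $\pm1$. Thus $\nu(R_i)=\varepsilon_iR_{n-i}$ with $\varepsilon_i=\pm1$. At $q=0$, the element $\nu(p_i)=\varepsilon_{i-1}\varepsilon_ip_{n+1-i}$ is a nonzero idempotent. Hence $\varepsilon_{i-1}=\varepsilon_i$. ∎

Now let $q=0$. Let $\mathcal C_r$ be the Clifford superalgebra on anticommuting odd generators $g_1,\dots,g_r$ with $g_i^2=1$. By Lemma 3.1, each peak set gives a surjection
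$$\rho_P:A_n\to Cl_n\otimes\mathcal C_{n-m_P},\qquad c_j\mapsto c_j,\quad R_j\mapsto g_{j-|P\cap[1,j]|}.$$
Its kernel is generated by the elements $p_i-[i\in P]$, where $[\cdot]$ is the indicator. A supermodule has *weight $P$* if it factors through $\rho_P$. Such a supermodule is semisimple. Put
$$u_P=\prod_{i\in P}p_i\prod_{i\in[2,n-1]\setminus P}(1-p_i),$$
with the factors in any fixed order. Then $\rho_{P'}(u_P)=\delta_{PP'}$. So $\rho=\prod_P\rho_P$ is surjective, even over $\mathbb Z[\frac12]$.

Let $S_D$ be the one-dimensional $H_n$-module on which $T_i$ acts as $-[i\in D]$.

**Lemma 3.3.** The left module $A_n\otimes_{H_n}S_D$ and the right module $S_{D^c}\otimes_{H_n}A_n$ have weight $\mathrm{Pk}(D)$. Moreover $\ker\rho=\operatorname{rad}A_n$, and $(\ker\rho)^N=0$ for $N=\binom n2+1$.

*Proof.* The left module is $Cl_n\eta$. We have $R_i\eta=-c_i\eta$ for $i\in D$ and $R_i\eta=-c_{i+1}\eta$ for $i\notin D$. The indices attached to $i-1$ and $i$ coincide exactly when $i\in\mathrm{Pk}(D)$. Thus $p_i\eta=[i\in\mathrm{Pk}(D)]\eta$, and $p_i$ commutes with $Cl_n$. The right module is treated in the same way, using $R_i=-(T_i+1)\gamma_i-c_{i+1}$.

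The spans of $\{T_w:\ell(w)\ge r\}$ filter $H_n$ with $N$ layers, each a direct sum of modules $S_D$. Inducing to $A_n$ shows that $(\ker\rho)^N=0$. The image of $\rho$ is semisimple. ∎

Let $y_1,\dots,y_{2n-m_P}$ be the list $\sqrt{-1}c_1,\dots,\sqrt{-1}c_n$, followed by the $R_j$ with $j\notin P$ in increasing order. With the standard idempotent-lifting polynomial $\phi(t)=1-(1-t^N)^N$, put
$$\epsilon_P=\phi(u_P),\qquad e_P=\phi\Big(u_P\prod_{s=1}^{n-\lceil m_P/2\rceil}\frac{1+\sqrt{-1}\,y_{2s-1}y_{2s}}2\Big).\tag{3.3}$$
The arguments of $\phi$ are idempotent modulo the radical. So $\epsilon_P$ and $e_P$ are even idempotents lifting them. The first lifts the unit of the factor $\rho_P(A_n)\cong\mathcal C_{2n-m_P}$. The second lifts a primitive even idempotent of that factor.

Define $L_P=\rho_P(A_ne_P)$. The $L_P$ are the simple supermodules up to parity, and $U_P=A_ne_P$ is the projective cover of $L_P$. As a Clifford supermodule, $L_P$ depends only on $m_P$. It has dimension $2^{n-\lfloor m_P/2\rfloor}$, and $L_P\cong\Pi L_P$ exactly when $m_P$ is odd.

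## 4. The projectives

Put $\pi_i=T_i+1$, and let $w_0(D)$ be the longest element of $\langle s_i:i\in D\rangle$. Put $x_D=\pi_{w_0(D)}T_{w_0(D^c)}$. By Norton's theorem [N], $H_nx_D$ is the projective cover of $S_{D^c}$. It has the basis $\pi_wT_{w_0(D^c)}$, where $\mathrm{Des}(w)=D$.

Write $S_{D^c}\otimes_{H_n}A_n=\eta_DCl_n$. By Lemma 3.3, $\eta_DCl_ne_P=0$ unless $\mathrm{Pk}(D)=P$. In that case its dimension is $2^{\lceil m_P/2\rceil}$, since each factor of the product over $s$ in (3.3) halves the dimension. Choose a set $\mathcal X_D$ of Clifford monomials $c$ such that the vectors $\eta_Dce_P$ form a basis of this space.

**Proof of (A).** We show that
$$\{\pi_wT_{w_0(D^c)}\,c\,e_P:\ \mathrm{Pk}(D)=P,\ \mathrm{Des}(w)=D,\ c\in\mathcal X_D\}\tag{4.1}$$
is a basis of $U_P$. Consider the $H_n$-linear map
$$\bigoplus_{\mathrm{Pk}(D)=P}\ \bigoplus_{c\in\mathcal X_D}H_nx_D\longrightarrow U_P,\qquad x\mapsto xce_P.$$
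Both sides are projective over $H_n$, because $A_n$ is free over $H_n$. Apply $S_{E^c}\otimes_{H_n}-$. If $\mathrm{Pk}(E)\ne P$, both sides become zero. Otherwise only the summands with $D=E$ survive, and their generators map to the basis vectors $\eta_Ex_Ece_P=\pm\eta_Ece_P$. So the map is an isomorphism on tops, hence an isomorphism. ∎

For an $A_n$-supermodule $V$, put $\mathrm{ch}\,V=\sum_D[\mathrm{Res}_{H_n}V:S_D]F_D$. By [BHT], $\mathrm{ch}(A_n\otimes_{H_n}S_D)=K_{\mathrm{Pk}(D)}$. Their proof triangularizes the $T_i$ in the basis $c_X\eta$, with diagonal entries $0$ and $-1$, so it holds over every field. With Lemma 3.3 this gives
$$\mathrm{ch}\,V=2^{-n}\sum_P\dim(\epsilon_PV)K_P.\tag{4.2}$$

We have $\mathrm{ch}(H_nx_D)=r_{D^c}$ by [KT]. So the isomorphism above and Lemma 2.1(d) give
$$\mathrm{ch}\,U_P=2^{\lceil m_P/2\rceil}\sum_\lambda2^{-\ell(\lambda)}d_{\lambda P}Q_\lambda.\tag{4.3}$$
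Up to parity, $A_n\epsilon_P$ is a sum of $2^{n-\lceil m_P/2\rceil}$ copies of $U_P$. Hence
$$\dim\epsilon_{P'}A_n\epsilon_P=\sum_\lambda2^{2n-\ell(\lambda)}d_{\lambda P}d_{\lambda P'}.\tag{4.4}$$
Only the one-row tableau has empty peak set. So (4.4) shows that $\epsilon_\emptyset$ is central and that $B_n\epsilon_\emptyset\cong\mathcal C_{n-1}$.

We also need an integrality statement. Put
$$\hat K_P=2^{-m_P/2}K_P,\qquad\hat Q_\lambda=2^{-\ell(\lambda)/2}Q_\lambda,$$
and let $\hat G$ and $\hat\Gamma$ be their respective $\mathbb Z[\sqrt2]$-spans.

**Lemma 4.1.**

(a) We have $\mathrm{ch}\,V\in\hat G$. If $V\cong\Pi V$, then $2^{-1/2}\mathrm{ch}\,V\in\hat G$.

(b) $\hat\Gamma$ is a direct summand of $\hat G$. It equals the intersection of $\hat G$ with the real span of the $Q_\lambda$.

*Proof.* We have $\mathrm{ch}\,L_P=\hat K_P$ for $m_P$ even and $\mathrm{ch}\,L_P=\sqrt2\hat K_P$ for $m_P$ odd. If $V\cong\Pi V$ and $m_P$ is even, the distinct simples $L_P$ and $\Pi L_P$ occur equally often in $V$. This proves (a). Part (b) follows from Lemma 2.1(a) and the expansion $\hat Q_\lambda=\sum_P\sqrt2^{\,m_P-\ell(\lambda)}d_{\lambda P}\hat K_P$. ∎

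## 5. The quiver

**Proof of (B).** Let $0\to Y\to E\to X\to0$ be exact, where $X$ and $Y$ are simple of weights $P$ and $P'$. Put $I=P\triangle P'$. For $i\notin I$, the idempotent $p_i$ acts on $E$ as the scalar $[i\in P]$. If $I=\emptyset$, then $E$ has weight $P$ and the sequence splits. Assume $I\neq\emptyset$.

*Vanishing.* For $i\in I$, let $X_i$ be the eigenspace of $p_i$ on $E$ with eigenvalue $[i\in P]$. It is the unique $p_i$-stable complement of $Y$. It is graded, and it is stable under $Cl_n$ and under $R_j$ for $j\ne i-2,i+1$.

Suppose $i+1\le n-1$ and $i+1\notin I$. Then $i+1$ lies in neither peak set, so $p_{i+1}E=0$. Thus $R_{i+1}$ anticommutes on $E$ with both $R_{i-1}$ and $R_i$, and it preserves $X_i$. Likewise $R_{i-2}$ preserves $X_i$ if $i-1\notin I$.

Let $a=\min I$ and $b=\max I$. Only $R_{a+1}$ can fail to preserve $X_a$, and only $R_{b-2}$ can fail to preserve $X_b$. By the previous paragraph, the sequence splits unless $a+1$ and $b-1$ both lie in $I$.

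If $b\ge a+4$, then $p_b$ preserves $X_a$, so $X_a=X_b$. This space is a submodule because $a+1\ne b-2$. So a nonsplit extension requires $I=[a,b]$ with $1\le b-a\le3$, that is, $P\sim P'$.

*Classification.* Let $P\sim P'$, and identify $X$ with $X_a$. All the $c_j$ and $R_j$ act diagonally on $Y\oplus X$, except that $R_{a+1}$ has an extra odd component $\theta:X\to Y$. Since $X_a$ is canonical, $\mathrm{Ext}^1(X,Y)$ is the space of those $\theta$ for which the relations of Lemma 3.1 hold.

The quadratic and anticommutation relations say that $\theta$ anticommutes with all $c_j$ and with $R_j$ for $j\ne a,a+2$. It remains to impose $p_i(R_{i-1}-R_i)=0$ for $i=a+1$ and $i=a+2$.

* If $i\in I$, this relation is automatic. Indeed, $p_i$ commutes with the involutions $R_{i-1},R_i$ and has different eigenvalues on $X$ and $Y$. So the sequence splits for these two operators.
* If $i=a+2\notin I$, the relation is equivalent to $p_{a+2}=0$. This says that $\theta$ anticommutes with $R_{a+2}$.

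Put $Z=\{a\}$ if $|I|=2$, and $Z=\{a,a+2\}$ otherwise. Let $A'$ be the subalgebra generated by $Cl_n$ and the $R_j$ with $j\notin Z$. We have proved that
$$\mathrm{Ext}^1(X,Y)\cong\mathrm{Hom}_{A'}(X,\Pi Y).$$

The elements of $I$ belong alternately to $P$ and $P'$. If $|I|$ is 2 or 4, then $m_P=m_{P'}$, and $\rho_P$ and $\rho_{P'}$ restrict to the same surjection on $A'$. So the Hom space is one-dimensional if $X\cong\Pi Y$ as Clifford supermodules, and is zero otherwise.

If $|I|=3$, the two Clifford quotients can be identified with $\mathcal C_r\subset\mathcal C_{r+1}$, in such a way that $A'$ acts on both modules through the same surjection onto $\mathcal C_r$. The missing generator is the image of $R_{a+2}$. A simple $\mathcal C_{r+1}$-supermodule contains each simple $\mathcal C_r$-supermodule exactly once. So the Hom space is one-dimensional for all parities. These are the assertions of (B). ∎

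## 6. The Loewy length

### 6.1. A recursion

**Lemma 6.1.** We have $f_0=f_1=0$, and for $n\ge2$,
$$f_n=\max_{2\le a\le n}\big((a-2)(n-a)+f_{n-a}\big).$$

*Proof.* The solution of the recursion is the maximum of $\sum_{i<j}(\alpha_i-2)\alpha_j$ over compositions $\alpha$ of $n$ whose parts, except possibly the last, are at least 2. This sum equals $\binom n2-\sum(2i+j)$, summed over the cells $(i,j)\in\mathbb Z_{\ge0}^2$ with $j<\alpha_{i+1}$.

Take the $n$ cells of $\mathbb Z_{\ge0}^2$ with the smallest values of $2i+j$, breaking ties by smaller $i$. They form a strict partition, so they attain the maximum. Exactly $\lfloor(w+2)^2/4\rfloor$ cells have value at most $w$. So the $r$-th smallest value is $\lceil2\sqrt r\rceil-2$. The maximum is therefore $\sum_{r=1}^n(r+1-\lceil2\sqrt r\rceil)=f_n$. ∎

### 6.2. The lower bound

Let $J_n=\operatorname{rad}B_n$, so that $\operatorname{rad}A_n=Cl_n\otimes J_n$. Let $B_{[i,j]}\cong B_{j-i+1}$ be the subalgebra generated by $R_i,\dots,R_{j-1}$. Its radical lies in $J_n$, because every $\rho_P$ sends its peak idempotents to scalars. Write sh for the shift $R_i\mapsto R_{i+1}$.

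Fix $a\ge2$, and let $z=\epsilon_\emptyset\in B_a$. We have
$$B_{a+1}=\bigoplus_{i=1}^{a+1}R_iR_{i+1}\cdots R_aB_a,\tag{6.1}$$
where the product is empty for $i=a+1$. Let $t:B_{a+1}\to B_a$ take the coefficient of $R_1\cdots R_a$.

**Lemma 6.2.** There is $\sigma\in J_{a+1}^{a-2}$ with $t(\sigma)=z$ and $\sigma=\mathrm{sh}(z)\,\sigma z$.

*Proof.* The idempotent $z$ acts as the identity on the $A_{a+1}$-module $L_{\{a\}}$. So $U_{\{a\}}$ is a summand of $A_{a+1}z$. By (4.3) and Lemma 2.1(b), it has a composition factor of weight $\{2\}$. By (B), each arrow of the quiver changes $\max P$ by at most 1. So this factor lies at depth at least $a-2$ in the radical filtration. Thus $J_{a+1}^{a-2}z\ne0$.

The map $t$ is right $B_a$-linear, with kernel $\mathrm{sh}(B_a)B_a$. By (3.2), for $j<a$,
$$R_{j+1}\cdot R_1\cdots R_a\equiv(-1)^aR_1\cdots R_a\cdot R_j\pmod{\ker t}.$$
Hence $t(\mathrm{sh}(y)x)=(-1)^{a|y|}y\,t(x)$ for homogeneous $y\in B_a$.

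Also $\mathrm{tr}_{a+1}=\pm\mathrm{tr}_a\circ t$, so $\ker t$ contains no nonzero left ideal. Therefore $t(J_{a+1}^{a-2}z)$ is a nonzero graded ideal of the simple superalgebra $B_az$, and it contains $z$. Choose a preimage of $z$ in $J_{a+1}^{a-2}z$ and multiply it on the left by $\mathrm{sh}(z)$. ∎

**Proposition 6.3.** $J_n^{f_n}\ne0$.

*Proof.* We use induction on $n$. By Lemma 6.1 it suffices to show that $J_n^{(a-2)b+f_b}\neq0$ whenever $n=a+b$ with $a\ge2$ and $b\ge1$. Put
$$\sigma_j=\mathrm{sh}^{j-1}(\sigma),\qquad x_j=\sigma_j\cdots\sigma_1z,\qquad W_j=R_j\cdots R_{j+a-1}.$$
Let $\mathcal W_r$ be the span of the products (word of length at most $r$)$\,\cdot B_a$. Put $\mathcal S_0=B_a$ and $\mathcal S_j=B_{[j,j+a]}\mathcal S_{j-1}$.

The space $\mathcal S_{j-1}$ is a left $B_{[j,j+a-1]}$-module. So (6.1) gives
$$\mathcal S_j=\sum_{i=j}^{j+a}R_i\cdots R_{j+a-1}\mathcal S_{j-1}\subseteq\mathcal W_{ja}.$$
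Expand $\sigma_j$ by (6.1). Since $x_{j-1}\in\mathcal S_{j-1}$ and $\mathrm{sh}^{j-1}(z)x_{j-1}=x_{j-1}$, we get $x_j\equiv W_jx_{j-1}$ modulo $\mathcal W_{ja-1}$. Thus
$$x_b\equiv W_b\cdots W_1z\pmod{\mathcal W_{ab-1}}.$$

By induction and Lemma 3.2, there are $y\in J_b^{f_b}$ and $y'\in B_a$ with $\mathrm{tr}_b(y)=1$ and $\mathrm{tr}_a(zy')=1$. Concatenating the longest word of $\mathfrak S_b$, the word $W_b\cdots W_1$ and the longest word of $\mathfrak S_a$ gives a reduced word for $w_0\in\mathfrak S_n$. All other terms of $yx_by'$ are shorter. So $\mathrm{tr}_n(yx_by')=\pm1$, while $yx_by'\in J_n^{f_b+(a-2)b}$. ∎

### 6.3. A larger order

The kernel of $\rho$ commutes with base change from $\mathbb Z[\frac12]$, since $\rho$ is a surjection of free modules. The $\mathbb Z[\frac12]$-form of $A_n$ embeds in the complex one. So it suffices to prove the upper bound for $\Bbbk=\mathbb C$.

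Put $\mathcal O=\mathbb C[[v]]$, and let $\Lambda=A_n(v^2)$ over $\mathcal O$. Let $\mathcal L\subset\Lambda[v^{-1}]$ be the lattice with basis $v^{-\ell(w)}c_XT_w$. We represent elements of $\Lambda[v^{-1}]$ by their matrices of left multiplication in this basis. Let $*$ be the conjugate transpose, with $\bar v=v$.

The matrix of $c_j$ is a signed permutation matrix with square $-1$, so $c_j^*=-c_j$. The operator $\tau_j:c_X\mapsto(-1)^{|X|}c_Xc_j$ on $Cl_n$ is a signed permutation with square 1, so it is symmetric. The element $R_i$ acts as
$$\tau_i\otimes T_i-\tau_{i+1}\otimes(T_i+h).$$
Here $T_i$ acts on the Hecke algebra, in the basis $v^{-\ell(w)}T_w$, by the symmetric blocks $\left(\begin{smallmatrix}0&v\\v&v^2-1\end{smallmatrix}\right)$. Thus $\Lambda\mathcal L\subseteq\mathcal L$, $R_i^*=R_i$ and $p_i^*=p_i$.

Define the order
$$\mathcal M=\{x\in\Lambda[v^{-1}]:x\mathcal L\subseteq\mathcal L\}=\{x:\mathrm{Trace}(x^*x)\in\mathcal O\}\supseteq\Lambda.$$
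The two descriptions agree because leading terms cannot cancel in a sum $\sum\bar x_{ij}x_{ij}$. The automorphism $\nu$ commutes with $*$ and preserves the regular trace. Hence $\nu(\mathcal M)=\mathcal M$.

Put $\mathcal E_n=\mathcal M/v\mathcal M$. It is a $*$-closed algebra of complex matrices, so it is semisimple. The same holds for the image of $A_n=\Lambda/v\Lambda$ in $\mathcal E_n$. Therefore
$$\operatorname{rad}A_n\ \text{maps to }0\text{ in }\mathcal E_n.\tag{6.2}$$
In particular the $p_i$ commute in $\mathcal E_n$.

Let $\mathcal F_r\subseteq\mathcal E_n$ be the image of $\mathcal M\cap v^{-r}\Lambda$. Then $\mathcal F_r\mathcal F_s\subseteq\mathcal F_{r+s}$.

Consider the parabolic subalgebra on any $k$ consecutive indices. As a module over it, $\mathcal L$ is a direct sum of copies of the corresponding lattice in rank $k$. The copies are indexed by minimal coset representatives and Clifford monomials in the other indices. So the parabolic embedding induces a map $\mathcal E_k\to\mathcal E_n$ that respects the spaces $\mathcal F_r$.

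**Lemma 6.4.** $\mathcal E_n$ is a product of simple superalgebras $\mathcal E_\lambda$, indexed by the strict partitions of $n$. The simple supermodule $V_\lambda$ of $\mathcal E_\lambda$ has characteristic a positive multiple of $Q_\lambda$, and
$$\dim\epsilon_{P'}\mathcal E_\lambda\epsilon_P=2^{2n-\ell(\lambda)}d_{\lambda P}d_{\lambda P'}.$$

*Proof.* Let $V_i$ run over the simple $\mathcal E_n$-supermodules up to parity. Put $\delta_i=1$ if $V_i\cong\Pi V_i$, and $\delta_i=0$ otherwise. Put $\chi_i=2^{-\delta_i/2}\mathrm{ch}\,V_i$.

The factor belonging to $V_i$ contributes $2^{-\delta_i}\dim(\epsilon_{P'}V_i)\dim(\epsilon_PV_i)$ to $\dim\epsilon_{P'}\mathcal E_n\epsilon_P$. Lifting the idempotents to $\Lambda$ and comparing ranks shows that $\dim\epsilon_{P'}\mathcal E_n\epsilon_P=\dim\epsilon_{P'}A_n\epsilon_P$. So (4.2) and (4.4) give
$$\sum_i\chi_i\otimes\chi_i=\sum_\lambda\hat Q_\lambda\otimes\hat Q_\lambda.$$

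If a real functional $\psi$ kills all the $Q_\lambda$, then $\sum_i\psi(\chi_i)^2=0$. Thus each $\chi_i$ lies in the span of the $Q_\lambda$. By Lemma 4.1, $\chi_i=\sum_\lambda k_{i\lambda}\hat Q_\lambda$ with $k_{i\lambda}\in\mathbb Z[\sqrt2]$. Each $k_{i\lambda}^2$ is rational, hence a nonnegative integer.

The matrix $(k_{i\lambda})$ has orthonormal columns and no zero row. So it is a signed permutation matrix. The signs are positive because the $\chi_i$ are nonnegative in the basis $K_P$. Thus the $\chi_i$ are exactly the $\hat Q_\lambda$, and the lemma follows. ∎

### 6.4. The upper bound

Let $d_n$ be the least integer with $v^{d_n}\mathrm{tr}(\mathcal M)\subseteq\mathcal O$. By Lemma 3.2, $\Lambda$ is its own dual lattice. Hence
$$v^{d_n}\mathcal M\subseteq\Lambda,\qquad\mathcal E_n=\mathcal F_{d_n}.$$
By (6.2), a product of $d_n+1$ elements of $\operatorname{rad}A_n$ lifts to an element of $v^{d_n+1}\mathcal M\subseteq v\Lambda$. So $(\operatorname{rad}A_n)^{d_n+1}=0$. The next proposition therefore completes the proof of (C).

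**Proposition 6.5.** $d_n\le f_n$.

*Proof.* For $n\le1$ we have $\mathcal M=\Lambda$. Let $n\ge2$ and use induction.

Let $\varphi$ be the nonzero homogeneous functional on $\mathcal E_n$ induced by $v^{d_n}\mathrm{tr}$. It vanishes on $\mathcal F_r$ for $r<d_n$, and it satisfies $\varphi(xy)=\varphi(\nu(y)x)$. So the radical of the form $\varphi(xy)$ is a graded two-sided ideal. The quotient by it is $\mathcal N=\prod_{\lambda\in\Sigma}\mathcal E_\lambda$ for some nonempty set $\Sigma$. We write $\mathcal F_r$ also for its image in $\mathcal N$.

Put $a=\max_{\lambda\in\Sigma}\lambda_1\ge2$ and $b=n-a$. Define idempotents
$$z_j=\prod_{i=j+2}^{j+a-1}(1-p_i)\qquad(0\le j\le b).$$
By Lemmas 6.4 and 2.1(b), $z_0\ne0$ in $\mathcal N$. So $\varphi(xz_0)\neq0$ for some $x$. Since $\nu(z_0)=z_b$, we have $\varphi(xz_0)=\varphi(z_bxz_0)$. Hence
$$\varphi(z_b\mathcal Nz_0)\ne0.\tag{6.3}$$

*Step 1: $z_0\mathcal Nz_0\subseteq\mathcal F_{f_b}$.* In $\mathcal E_a$, the idempotent $z_0$ is the unit of the factor $\mathcal E_{(a)}$. This factor has dimension $2^{2a-1}$. So it is the image of $A_a\epsilon_\emptyset$, and it lies in $\mathcal F_0$. By induction, $\mathcal E_b=\mathcal F_{f_b}$. It therefore suffices to show that the parabolic map
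$$\mathcal E_{(a)}\otimes\mathcal E_b\longrightarrow z_0\mathcal Nz_0=\prod_{\lambda\in\Sigma,\ \lambda_1=a}z_0\mathcal E_\lambda z_0$$
is surjective.

Write $\lambda=(a,\mu)$. By Lemma 2.1(b), deleting the first row identifies the tableaux of shape $\lambda$ having no peak in $[2,a-1]$ with the tableaux of shape $\mu$. Let $g$ be their number.

It follows that the $\mathcal E_b$-supermodule $z_0V_\lambda$ has characteristic proportional to $Q_\mu$. So it is a sum of copies of $V_\mu$, up to parity. The map to $z_0\mathcal E_\lambda z_0$ therefore factors through the simple superalgebra $\mathcal E_{(a)}\otimes\mathcal E_\mu$. By Lemma 6.4 both algebras have dimension $2^{2n-\ell(\lambda)}g^2$, so this factored map is an isomorphism. Different $\lambda$ give different $\mu$, which proves surjectivity.

*Step 2: for $1\le j\le b$ there is $\xi_j\in\mathcal F_{a-2}$ that maps $z_{j-1}V$ bijectively onto $z_jV$, for every $\mathcal N$-supermodule $V$.* Put
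$$x=v^{2-a}p_{j+1}p_{j+2}\cdots p_{j+a-1}.$$
By (3.1), $x^*x=(1+q+q^2)^{2-a}p_{j+a-1}$. So $x\in\mathcal M$. Its image $\xi_j$ in $\mathcal E_n$ lies in $\mathcal F_{a-2}$ and satisfies
$$\xi_j^*\xi_j=p_{j+a-1},\qquad p_{j+1}\xi_j=\xi_j.$$
By the same argument in rank $a+1$, the element $\xi_j$ comes from the copy of $\mathcal E_{a+1}$ on the indices $j,\dots,j+a$.

Restrict $V$ to this copy. No summand is $V_{(a+1)}$, by Lemma 2.1(b),(c) with $r=a+1$ and the maximality of $a$. By Lemma 2.1(b), $z_{j-1}$ kills every remaining summand other than $V_{(a,1)}$. The weights of $V_{(a,1)}$ are singletons. So on this summand $z_{j-1}=p_{j+a-1}$ and $z_j=p_{j+1}$.

Thus $\xi_j$ maps $z_{j-1}V$ injectively into $z_jV$. These two spaces have the same dimension, by Lemma 2.1(c) with $r=a$.

*Conclusion.* Apply Step 2 to $V=\mathcal Nz_0$, and then Step 1:
$$z_b\mathcal Nz_0=\xi_b\cdots\xi_1\,z_0\mathcal Nz_0\subseteq\mathcal F_{(a-2)b+f_b}.$$
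By (6.3) and Lemma 6.1, $d_n\le(a-2)b+f_b\le f_n$. ∎

## 7. Blocks and representation type

**Proof of (D).** The empty peak set is isolated for $\sim$. Moving one peak one step to the left at a time connects any nonempty $P$ to $\{2,4,\dots,2r\}$, where $r=|P|$. If $r\ge2$, replacing $2r-2,2r$ by $2r-1$ is a further step, and it lowers $r$. So all nonempty peak sets are connected to $\{2\}$. By (B), there are two graded blocks for $n\ge3$.

Supermodules are the modules over $A_n\rtimes\mathbb Z/2$. This algebra has the same Loewy length as $A_n$, and it is self-injective by Lemma 3.2. By (C), it is semisimple for $n\le3$.

For $n\le5$ the cube of its radical vanishes. The square of the radical then lies in the socle, so it kills every nonprojective indecomposable module. We now use the standard criterion for algebras whose radical has square zero: such an algebra has the representation type of its separated quiver (see [ARS, Ch. X]).

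For $n=4$, the separated quiver consists of isolated vertices and disjoint arrows. The type is finite.

For $n=5$, the quiver is an isolated vertex together with the double of the following tree:

* $L_{\{2,4\}}$ is joined to $L_{\{3\}}$ and $\Pi L_{\{3\}}$;
* $L_{\{3\}}$ is joined to $\Pi L_{\{2\}}$ and $\Pi L_{\{4\}}$;
* $\Pi L_{\{3\}}$ is joined to $L_{\{2\}}$ and $L_{\{4\}}$.

This tree is $\widetilde D_6$. The separated quiver consists of two copies of it and isolated vertices. So the type is tame and infinite.

For $n\ge6$, the quiver contains the double of this tree with a further edge from $L_{\{4\}}$ to $\Pi L_{\{5\}}$. The enlarged tree is neither Dynkin nor Euclidean. So already the quotient by the square of the radical is wild. ∎

## 8. The integral Grothendieck ring

**Proof of (E).** Formula (4.3) can be written
$$\mathrm{ch}\,U_P=\sum_\lambda2^{\lceil m_P/2\rceil-\lceil\ell(\lambda)/2\rceil}d_{\lambda P}\cdot2^{-\lfloor\ell(\lambda)/2\rfloor}Q_\lambda.$$
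By Lemma 2.1(a), these elements span $\Gamma$ over $\mathbb Z$. So $\Gamma$ is the image of the Cartan map.

*$\hat G$ is a Hopf algebra over $\mathbb Z[\sqrt2]$.* Parabolic induction commutes with restriction to the 0-Hecke algebras. So ch sends induction products to products [KT]. If exactly one of $m_P,m_{P'}$ is odd, then $L_P\boxtimes L_{P'}$ is isomorphic to its parity shift. If both are odd, it has the form $W\oplus\Pi W$. In every case Lemma 4.1(a) gives $\hat K_P\hat K_{P'}\in\hat G$.

Each term $K_{P'}\otimes K_{P''}$ of (2.1) has $m_{P'}+m_{P''}\ge m_P$, because a cut destroys at most one peak. So $\hat G$ is closed under the coproduct. By Lemma 4.1(b), $\hat\Gamma$ is a Hopf subalgebra and a direct summand.

*$\hat G$ is free over $\hat\Gamma$.* Over a field, a connected graded Hopf algebra is free over any graded Hopf subalgebra [MM, Theorem 4.4]. Put $Y=\hat G/\hat\Gamma_+\hat G$. Over the fraction field and over every residue field of $\mathbb Z[\sqrt2]$, the Hilbert series of $Y$ is therefore the quotient of those of $\hat G$ and $\hat\Gamma$. So $Y$ is free over $\mathbb Z[\sqrt2]$. Lifts of a graded basis of $Y$ generate $\hat G$ over $\hat\Gamma$, and by comparing ranks they form a basis.

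*Descent to $\mathbb Z$.* Call an element of $\hat G$ even if it is rational, and odd if it is $\sqrt2$ times a rational element. This defines a $\mathbb Z/2$-grading, with
$$\hat G^0=G,\qquad\hat\Gamma^0=\Gamma,\qquad\hat\Gamma^1=\sqrt2\,\Gamma'.$$
In each degree, $Y^0\supseteq\sqrt2Y^1\supseteq2Y^0$. Choose a $\mathbb Z$-basis $(y_i)$ of $Y^0$ such that $(k_iy_i)$ is a basis of $\sqrt2Y^1$, with $k_i\in\{1,2\}$. The elements $y_i$ with $k_i=2$ and $y_i/\sqrt2$ with $k_i=1$ form a $\mathbb Z[\sqrt2]$-basis of $Y$.

So $\hat G$ has a $\hat\Gamma$-basis consisting of even and odd elements, say $a_n$ even and $b_n$ odd ones in degree $n$. Taking even parts gives the stated decomposition of $G$.

Modulo $\sqrt2$, the Hilbert series of $\hat G$ and $\hat\Gamma$, with $\zeta$ recording parity, are
$$1+\sum_{n\ge1}\sum_P\zeta^{m_P}t^n=1+\frac{\zeta t}{1-t-\zeta t^2}\qquad\text{and}\qquad\prod_{r\ge1}(1+\zeta t^r).$$
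Their quotient is $\sum_n(a_n+b_n\zeta)t^n$. Expanding it gives $b_7=1$.

The degree-one part of $\Gamma'/\Gamma_+\Gamma'$ is $\mathbb Z\frac12Q_1/\mathbb ZQ_1\cong\mathbb Z/2$. So $G/\Gamma_+G$ has torsion in degree 8, and $G$ is not free over $\Gamma$. Since $\Gamma[\frac12]=\Gamma'[\frac12]$, it becomes free when 2 is inverted. ∎
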